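\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\enc}[1]{\langle #1\rangle}

\begin{document}

\title{Deciding Boundedness for Linear Recursion of Arbitrary Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that uniform boundedness is decidable for \textsc{Datalog} programs
that consist of one linear rule, with no restriction on the arity or the shape
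of the rule. Equivalently, one can decide whether the reflexive transitive
closure of a conjunctive query is first-order definable. The problem is in
\textsc{Expspace} and is \textsc{Pspace}-hard. The proof reduces a homomorphism
problem for an infinite periodic structure to one of its finite cyclic
quotients, by an induction on path-width.

The result is sharp: uniform boundedness becomes undecidable when one
non-recursive rule is added. We also prove that it is undecidable for linear
programs with a single binary predicate. This settles three cases of uniform
boundedness that the classical work of the 1980s and 1990s left open: single
linear rules, binary programs, and linear binary programs.
\end{abstract}

\maketitle

\section{Introduction}

A recursive query is evaluated by applying a relational operator until it
produces nothing new. Usually the number of rounds grows with the input. For
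some queries it does not, and then the recursion can be replaced by a fixed
finite unfolding. More precisely, a formula $\varphi(X,\bar x)$ that is positive
in~$X$ generates on every structure an increasing sequence of stages, beginning
with the empty relation and converging to the least fixed point. The formula is
\emph{bounded} if there is a finite~$n$ such that, on all structures, the $n$th
stage is the fixed point. The \emph{boundedness problem} asks whether a given
formula has this property. For first-order~$\varphi$, boundedness is equivalent
to first-order definability of the fixed point~\cite{BM78}.

The problem is undecidable already for \textsc{Datalog}~\cite{GMSV93}, and the
question has long been where decidability ends. Blumensath, Otto and
Weyer~\cite{BOW14} found a common explanation for the main positive results,
among them the one for monadic \textsc{Datalog}~\cite{CGKV88}. If the recursion
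variable is monadic or guarded and the relevant structures are tree-like, then
the stages are labellings of a tree, and boundedness reduces to a limitedness
problem for tree automata. Elementary bounds for guarded logics followed
in~\cite{BCCV15}. When the recursion variable ranges over arbitrary tuples,
tree-likeness no longer suffices: as noted in~\cite{BOW14}, first-order
boundedness is then undecidable even over finite paths.

The oldest instance of the problem belongs to this unguarded range. It concerns
a \emph{single linear rule}
\[
  X\bar x \leftarrow X\bar y,\ \beta ,
\]
where $\beta$ is a conjunction of atoms over the input relations. One asks
whether the rule is \emph{uniformly bounded}, that is, whether a fixed number of
rounds suffices for all inputs and all initial values of~$X$. This question goes
back to Minker and Nicolas~\cite{MN83}, Ioannidis~\cite{Ioa86} and
Naughton~\cite{Nau89}. The work closest to ours is the following.
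\begin{itemize}
\item[--] There are decision procedures for a single linear rule under syntactic
  restrictions, for instance that no relation symbol is repeated in~$\beta$
  \cite{Ioa86,Nau89,NS87}.
\item[--] Vardi~\cite{Var88} proved that boundedness is NP-complete for one
  linear recursive rule with a binary predicate~$X$.
\item[--] Hillebrand, Kanellakis, Mairson and Vardi~\cite{HKMV95} proved that
  uniform boundedness is undecidable for ternary programs. Ordinary boundedness,
  where $X$ is initially empty, is undecidable for linear binary
  programs~\cite{Var88,HKMV95}.
\item[--] Marcinkowski~\cite{Mar99} proved that uniform boundedness is
  undecidable for linear ternary programs and for a single non-linear rule, and
  that ordinary boundedness is undecidable for one linear rule together with one
  non-recursive rule.
\end{itemize}
This left uniform boundedness open for single linear rules, for binary programs,
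and for linear binary programs; see~\cite{HKMV95,Mar99}. To our knowledge these
cases have remained open. We settle all three. The first is decidable, and the
other two are undecidable. We also show that the first becomes undecidable when
a non-recursive rule is added.

The positive result is our main theorem. By the homomorphism criterion of
Chandra and Merlin~\cite{CM77}, a linear rule is uniformly bounded if some
unfolding of it maps homomorphically into a longer one, preserving both ends.
The difficulty is that such a homomorphism can send the variables of one rule
instance to places far apart. It then behaves like an automaton with several
heads, and this is enough to simulate counter machines. What we exploit is that
source and target are unfoldings of the \emph{same} rule. A homomorphism that
shortens derivations can therefore be applied to the heads of the automaton, and
it allows them to jump. The counters then become unreliable beyond a computable
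size.

The paper has three parts. Part~I
(Sections~\ref{s:expansion}--\ref{s:induction}) proves the main theorem. Part~II
(Sections~\ref{s:second}--\ref{s:binary}) contains the undecidability results.
On the way we show that one cannot decide whether a linear context-free language
is unavoidable. Part~III (Section~\ref{s:complexity}) gives complexity bounds.

\section{Preliminaries}

Vocabularies are finite and relational. An \emph{atom} of a structure~$\fA$ is a
fact $R\bar a$ that holds in~$\fA$. Two distinct elements are \emph{adjacent} if
they occur in a common atom. Paths, connected sets and the components of a set
are taken with respect to this adjacency relation. A \emph{neighbour} of a
set~$U$ is an element outside~$U$ that is adjacent to an element of~$U$.

A \emph{$w$-decomposition} of a finite set $U\subseteq A$ is a sequence of
subsets of~$U$, called \emph{bags}, each with at most $w$~elements, such that
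every element of~$U$ and every adjacent pair in~$U$ lies in some bag, and the
bags containing a given element are consecutive. This is a path decomposition of
width less than~$w$. Intersecting all bags with a subset of~$U$ gives a
$w$-decomposition of that subset. The bags that meet a connected subset of~$U$
are consecutive. In particular, a connected set that is disjoint from some bag
occurs only before that bag or only after it.

A \emph{rule} has the form $X\bar x\leftarrow\alpha_1,\dots,\alpha_m$, where the
$\alpha_i$ are relational atomic formulae that may use~$X$. Variables may be
repeated, also in the head $X\bar x$. The rule is \emph{recursive} if some
$\alpha_i$ uses~$X$, and \emph{linear} if at most one does. A
\emph{program}~$\Pi$ is a finite set of rules for one predicate~$X$. Its arity
is that of~$X$, and it is linear if all its rules are. The disjunction of the
rules is a positive existential formula $\varphi_\Pi(X,\bar x)$.

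\begin{defi}
Let $X_0$ be a new relation symbol of the same arity as~$X$. The program~$\Pi$
is \emph{uniformly bounded} if the formula
$X_0\bar x\lor\varphi_\Pi(X,\bar x)$ is bounded.
\end{defi}

For a linear program, a \emph{derivation} starts with a tuple in~$X_0$ or with
an application of a non-recursive rule, and continues with applications of
recursive rules. Its length is the number of applications. The program is
uniformly bounded if, and only if, there is an~$N$ such that in every structure
every derivable tuple has a derivation of length at most~$N$.

Homomorphisms map derivations to derivations. Since a derivation lies in a
finite substructure, it does not matter whether infinite structures are
admitted. We do not require head variables to occur in the body. To obtain rules
that satisfy this requirement, add an atom~$Dv$ for each variable~$v$ of each
rule, with $D$ a new unary symbol. This confines derivations to the substructure
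on~$D$ and does not affect uniform boundedness.

\begin{thm}[Main theorem]\label{t:main}
It is decidable whether a program consisting of one linear rule is uniformly
bounded.
\end{thm}

\section*{Part I. The main result}

We begin with an outline. Unfolding the rule infinitely often in both directions
gives a periodic structure~$\fB$. Finitely many of its elements occur in every
rule instance. The others are arranged along~$\Z$. The rule is uniformly bounded
exactly when $\fB$ has a \emph{cut}: an endomorphism that is the identity
outside a finite window and that separates left from right by moving elements
into the finite part.

The size of the window is not known in advance. However, if we wrap the target
around a cycle of length~$K$, the existence of a cut becomes a reachability
problem in a finite graph. We prove that a cut modulo a suitable computable~$K$
yields a true cut.

The obstacle is that a homomorphism into the cycle may wind around it and so
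fail to lift to~$\fB$. We overcome this by proving a statement about all
structures that map to~$\fB$, by induction on their path-width. By the inductive
hypothesis, every narrow piece that travels a long distance can be cut. Once
this has been done, a piece that still travels far contains whole bags of the
decomposition, each mapped to a small part of the cycle. These bags are
separators, and they prevent winding.

\subsection*{Convention}
A non-recursive rule is trivially uniformly bounded. In this part we fix a
recursive linear rule
\[
  \varrho:\quad X\bar x\leftarrow X\bar y,\ \beta
\]
with $q\geq1$ variables, and we set $p:=q!$. Let $\fQ$ be the structure whose
universe~$Q$ is the set of variables and whose atoms are those of~$\beta$. A
\emph{chain} in~$\fA$ is a sequence of homomorphisms $f_i:\fQ\to\fA$ with
$f_i(\bar x)=f_{i+1}(\bar y)$. A chain $f_1,\dots,f_n$ leads from $f_1(\bar y)$
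to $f_n(\bar x)$. We write $R^n$ for the relation between tuples of being joined
by a chain of length~$n$, with $R^0$ the equality relation.

Considering singletons for~$X_0$, we see that $\varrho$ is uniformly bounded if,
and only if, there is an~$N$ such that
\begin{equation}\label{e:bounded}
  R^n\subseteq R^0\cup\dots\cup R^N\qquad\text{for all $n$ and in all structures.}
\end{equation}

\section{The periodic expansion}\label{s:expansion}

Take one copy of~$\fQ$ for each $i\in\Z$ and identify the tuple~$\bar x$ of
copy~$i$ with the tuple~$\bar y$ of copy~$i+1$, component by component. Call the
resulting structure~$\fB$. Let $\iota_i:\fQ\to\fB$ be the natural map from
copy~$i$, which need not be injective, and let $B_i$ be its image. Homomorphisms
$h:\fB\to\fA$ correspond to chains $(f_i)_{i\in\Z}$ in~$\fA$ via
$f_i=h\iota_i$. The \emph{shift} is the automorphism~$\sigma$ of~$\fB$ with
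$\sigma\iota_i=\iota_{i+1}$.

The \emph{lifetime} of $b\in B$ is the interval $\{\,i\mid b\in B_i\,\}$. We
call~$b$ \emph{persistent} if its lifetime is~$\Z$, and \emph{transient}
otherwise. This corresponds to the familiar distinction between persistent and
other variables of a linear rule~\cite{Ioa86,Nau89}.

Let $C$ be the set of persistent elements. It has at most $q$~elements and is
permuted by~$\sigma$, so $\sigma^p$ fixes it pointwise. If $b$ is transient, the
elements $\sigma^{-i}b$ are pairwise distinct, because their lifetimes are. For
$i$ in the lifetime of~$b$ they all lie in~$B_0$. Hence the lifetime of~$b$ has
at most $q$~members. We call the least one the \emph{position} $\pos(b)$. Thus
\begin{itemize}
\item $i-q<\pos(b)\leq i$ for transient $b\in B_i$;
\item adjacent transient elements have positions that differ by less than~$q$;
\item $\pos(\sigma b)=\pos(b)+1$, and at most $q$ elements have a given position.
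\end{itemize}

Let $\fB[a,b]$ consist of the elements and atoms that come from the copies
$a,\dots,b$. Copies outside this range may cause identifications inside it. The
next lemma shows that only nearby copies matter.

\begin{lem}\label{l:padding}
For every chain $f_{a-q},\dots,f_{b+q}$ in~$\fA$ there is a homomorphism
$f:\fB[a,b]\to\fA$ with $f\iota_i=f_i$ for $a\leq i\leq b$.
\end{lem}
\begin{proof}
It suffices to show that every identification between elements of the copies
$a,\dots,b$ already results from gluing the copies $a-q,\dots,b+q$. Glue
$n$~consecutive copies, and let $\sim_n$ be the resulting equivalence relation
on the variables of~$\bar x$ in the last one. Then
${\sim_n}\subseteq{\sim_{n+1}}$, and $\sim_{n+1}$ is determined by~$\sim_n$.
Hence ${\sim_n}={\sim_q}$ for all $n\geq q$.

Consider a sequence of elementary identifications that begins and ends in the
copies $a,\dots,b$. Each maximal stretch in copies below~$a$ begins and ends
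with a variable of~$\bar x$ in copy $a-1$. It can therefore be rerouted through
the copies $a-q,\dots,a-1$. Stretches in copies above~$b$ are treated
symmetrically.
\end{proof}

For a positive multiple~$K$ of~$p$, let $\fB_K$ be the quotient of~$\fB$ by the
action of~$\sigma^K$, and let $\pi:\fB\to\fB_K$ be the projection. So $\fB_K$
consists of $K$ copies of~$\fQ$ glued in a cycle. We regard $C$ as a subset
of~$B_K$. The other elements have positions in $\Z/K\Z$, and
$|B_K|\leq q(K+1)$. We also allow $K=\infty$, with $\fB_\infty:=\fB$ and $\pi$
the identity. An \emph{arc} is a finite set of consecutive positions, and its
\emph{length} is its cardinality. For $K=\infty$, arcs are intervals.

\begin{defi}
Let $f:\fA\to\fB_K$ be a homomorphism.

(a) An element $a\in A$ is \emph{active} if $f(a)\notin C$. In that case its
position is $\pos_f(a):=\pos(f(a))$.

(b) Let $K$ be finite. A \emph{height function} on a set~$S$ of active elements
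is a map $\eta:S\to\Z$ such that $\eta(a)\equiv\pos_f(a)\pmod K$ for all
$a\in S$, and $|\eta(a)-\eta(b)|<q$ for all adjacent $a,b\in S$.
\end{defi}

If the positions of~$S$ lie in an arc of length at most $K-q$, then identifying
this arc with an interval of representatives in~$\Z$ gives a height function
on~$S$.

\begin{lem}\label{l:lift}
\textup{(a)} Let $2q\leq K<\infty$, and let $\eta$ be a height function on the
set of all active elements of $f:\fA\to\fB_K$. Then there is a homomorphism
$g:\fA\to\fB$ with $\pi g=f$ and $\pos_g=\eta$.

\textup{(b)} Let $g:\fA\to\fB$ be a homomorphism, and let $S$ be a union of
components of its set of active elements. If $\sigma^d$ fixes $C$ pointwise,
then replacing $g$ by $\sigma^dg$ on~$S$ gives a homomorphism.
\end{lem}
\begin{proof}
(a) For active~$a$, let $g(a)$ be the unique preimage of $f(a)$ with position
$\eta(a)$. For other~$a$, let $g(a):=f(a)$. Consider an atom $P\bar a$ of~$\fA$.
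There is an atom $P\bar b$ of~$\fB$ with $\pi(\bar b)=f(\bar a)$. If no $a_i$ is
active, then $\bar b=g(\bar a)$. Otherwise, apply a power of~$\sigma^K$ to
arrange that $b_i=g(a_i)$ for one active~$a_i$. For each active~$a_j$, the
numbers $\pos(b_j)$ and $\eta(a_j)$ are congruent modulo~$K$, and both differ
from $\eta(a_i)$ by less than~$q$. So they are equal, and again
$\bar b=g(\bar a)$.

(b) The active elements of an atom lie in one component. Hence the image of the
atom is either unchanged or shifted as a whole by~$\sigma^d$.
\end{proof}

\section{Cuts}

\begin{defi}
Let $J$ be a non-empty finite interval of~$\Z$. A transient element of~$\fB$
lies \emph{to the left} of~$J$ if its position is less than $\min J$, and
\emph{to the right} of~$J$ if its position is greater than $\max J$. A \emph{cut
modulo~$K$ with window~$J$} is a homomorphism $h:\fB\to\fB_K$ such that
\begin{enumerate}
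\item $h$ agrees with~$\pi$ on~$C$ and on all elements to the left and to the
  right of~$J$;
\item no path of active elements leads from an element to the left of~$J$ to an
  element to the right of~$J$.
\end{enumerate}
For $K=\infty$ we simply call $h$ a \emph{cut}.
\end{defi}

A window may always be enlarged. It can also be moved by any multiple of~$p$, by
conjugating $h$ with the corresponding power of~$\sigma$.

\begin{exa}
For the rule $Xcx\leftarrow Xcy,\ Eyx,\ Eyc,\ Ecx$, the structure~$\fB$ is an
infinite directed path together with one persistent element~$c$, joined in both
directions to all the others. No vertex of the path can be mapped to~$c$, since
$c$ has no loop. So there is no cut. If we add $Ecc$ to the body, then mapping
one vertex to~$c$ is a cut. Correspondingly, every non-empty chain can then be
replaced by a chain of length~$2$ through the tuple $cc$.
\end{exa}

\begin{prop}\label{p:cuts}
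\textup{(a)} If $\varrho$ is uniformly bounded, then there is a cut.

\textup{(b)} If there is a cut with window~$J$, where $|J|\geq q$, then there is
a number $n_0=O(q^2|J|+p)$ such that $R^{n+p}=R^n$ for all $n\geq n_0$ and in
all structures.
\end{prop}
\begin{proof}
(a) Choose $N\geq1$ as in~\eqref{e:bounded} and set $n:=N+q(qN+1)$. In~$\fB$
there is a chain of length~$n$ from $\iota_1(\bar y)$ to $\iota_n(\bar x)$.
Hence there is also such a chain $f_1,\dots,f_m$ with $m\leq N$. Let $d:=n-m$,
and extend the chain by $f_i:=\iota_i$ for $i\leq0$ and $f_i:=\iota_{i+d}$ for
$i>m$. We obtain an endomorphism~$h$ of~$\fB$ that is the identity on~$B_i$ for
$i\leq0$ and equals $\sigma^d$ on~$B_i$ for $i>m$. In particular, $\sigma^d$
fixes $C$ pointwise.

Let $J:=[1,N]$. A shortest path of active elements from the left of~$J$ to its
right would have at most $qN$ inner vertices. The positions of the images of its
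ends would then differ by less than $q(qN+1)\leq d$, whereas they differ by more
than~$d$. So there is no such path. By Lemma~\ref{l:lift}(b) we may shift
by~$-d$ all active components that contain an element to the right of~$J$. The
result is a cut.

(b) Let $g$ be a cut with window~$J$, and let $U$ be the set of transient
elements~$u$ with $\pos(u)\in J$. Shifting active components that lie inside~$U$
by multiples of~$p$, we may assume that each of them has an element whose image
lies within distance~$p$ of~$J$. Every other active element of~$U$ is joined,
through active elements of~$U$, to a transient neighbour of~$U$, which is fixed
by~$g$. Since $|U|\leq q|J|$, all active elements of~$U$ have their images
within distance $q^2|J|+p+q$ of~$J$.

Let $d\in\{p,-p\}$. Shift by~$d$ all active components that contain an element
to the right of~$J$, and call the resulting endomorphism~$g_d$. It is the
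identity on~$C$ and to the left of~$J$, and it equals $\sigma^d$ to the right
of~$J$. Set
\[
  r:=q^2|J|+3p+2q,\qquad a:=\min J-r,\qquad b:=\max J+r .
\]
We claim that $g_d$ maps $\fB[a,b]$ into $\fB[a,b+d]$. Consider an atom of
$\fB[a,b]$. If its image contains only persistent elements, that image occurs in
every $p$th copy. Suppose otherwise. If the atom meets~$U$, then the estimate
above places its image in one of the copies $a,\dots,b-p$. If it does not
meet~$U$, then its transient elements lie on one side of~$J$, since $|J|\geq q$.
On the left the atom is fixed, and on the right it is shifted by~$d$. The same
reasoning applies to single elements, and the claim follows. Moreover,
\[
  g_d\iota_a(\bar y)=\iota_a(\bar y)\qquad\text{and}\qquad
  g_d\iota_b(\bar x)=\iota_{b+d}(\bar x).
\]

Let $n_0:=|J|+2r+2q$. Index a given chain of length $n_0+d$ by
$a-q,\dots,b+d+q$. Lemma~\ref{l:padding} gives a homomorphism~$f$ on
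$\fB[a,b+d]$. Replace the members with indices $a,\dots,b+d$ by
$fg_d\iota_a,\dots,fg_d\iota_b$. This produces a chain of length~$n_0$ with the
same ends. Thus $R^{n_0+p}\subseteq R^{n_0}$ and $R^{n_0-p}\subseteq R^{n_0}$.
Composing with further powers of~$R^1$ proves the assertion.
\end{proof}

For finite~$K$, cuts can be found by a finite search. Set
\[
  M(K):=K\bigl(2q(K+1)\bigr)^q .
\]

\begin{lem}\label{l:finite}
For finite~$K$ it is decidable whether there is a cut modulo~$K$. If there is
one, then there is one whose window has length at most $M(K)$.
\end{lem}
\begin{proof}
A \emph{state} is a triple $(i,f,\chi)$, where $i\in\Z/K\Z$, $f:\fQ\to\fB_K$ is
a homomorphism, and $\chi:Q\to\{0,1\}$ gives adjacent active variables the same
colour. Its \emph{successors} are the states $(i+1,f',\chi')$ with
$f(\bar x)=f'(\bar y)$ and $\chi(\bar x)=\chi'(\bar y)$. There are at most
$M(K)$ states.

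Let $\chi_1$ have value~$1$ exactly on the variables~$v$ for which $\iota_0(v)$
is transient, and let $\chi_0$ be constantly~$0$. The colouring~$\chi_1$ is
computable, since $\iota_0(v)$ is persistent exactly when identifications lead
from it to copy $q$ or copy~$-q$. We call $(i,\pi\iota_i,\chi_1)$ a \emph{left}
state and $(i,\pi\iota_i,\chi_0)$ a \emph{right} state. The left states form a
cycle under the successor relation, and so do the right states.

Given a cut~$h$ modulo~$K$, give colour~$1$ to the active components that
contain an element to the left of the window, and colour~$0$ to everything else.
Restricting $h$ and this colouring to the copies of~$\fQ$ gives a sequence of
states that leads from a left state to a right state.

Conversely, if a right state is reachable from a left state, it is reachable in
$s$ steps for some $1\leq s\leq M(K)$. Index such a path by $c,\dots,c+s$, where
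$c$ has the appropriate residue. Extend it by left states in one direction and
by right states in the other. The resulting sequence defines a homomorphism
$h:\fB\to\fB_K$ and a colouring of~$B$ in which adjacent active elements have
the same colour. Let $J:=[c+1,c+s]$. The map~$h$ agrees with~$\pi$ on~$C$ and on
both sides of~$J$. The elements to the left of~$J$ have colour~$1$ and those to
the right have colour~$0$. So $h$ is a cut modulo~$K$ with window~$J$.
\end{proof}

\section{Rigid sets}

We now consider homomorphisms from arbitrary structures, chosen so that as few
elements as possible are active.

\begin{defi}
Let $f:\fA\to\fB_K$ be a homomorphism and $U$ a finite set of active elements.

(a) $U$ is \emph{rigid} for~$f$ if all elements of~$U$ are active for every
homomorphism $\fA\to\fB_K$ that agrees with~$f$ outside~$U$.

(b) An arc is \emph{free} for~$U$ if it contains the position of no active
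neighbour of~$U$.

(c) The \emph{margins} of an arc~$I$ of length greater than~$2q$ are its first
$q$ positions and its last $q$ positions. A set of active elements
\emph{spans}~$I$ if it is connected, all its positions lie in~$I$, and it has a
position in each margin.
\end{defi}

Subsets of rigid sets are rigid. Rigid sets arise by minimisation: given a
finite set~$U_0$, choose among the homomorphisms that agree with~$f$
outside~$U_0$ one with the fewest active elements in~$U_0$. These elements form
a rigid set for the chosen homomorphism.

We write $\fA\enc U$ for the structure with the same universe as~$\fA$ that
keeps only the atoms meeting~$U$. A map that agrees with~$f$ outside~$U$ is a
homomorphism on~$\fA$ if, and only if, it is one on $\fA\enc U$. So rigidity
of~$U$ means the same in both structures.

We use the following observation for $K=\infty$.
\begin{itemize}
\item[$(*)$] Suppose that a path of active elements starts at a position in or
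  below the first margin of~$I$ and ends at a position in or above the last
  margin. Then it has a subpath that spans~$I$.
\end{itemize}
Indeed, take the first vertex with a position in or above the last margin, and
the last vertex before it with a position in or below the first margin. Both
positions lie in~$I$, because each step has length less than~$q$.

Define numbers $L_w$ and $K_w$ by $L_0:=2q+1$ and
\begin{align*}
  K_w&:=\text{the least number of the form $2^jp$ that is at least $6L_{w-1}$},\\
  L_w&:=4L_{w-1}+M(K_w)+p .
\end{align*}
Note that $K_w$ divides $K_{w+1}$. The statement to be proved by induction
on~$w$ is this.
\begin{itemize}
\item[$(S_w)$] Let $U$ be rigid for a homomorphism from some structure
  into~$\fB$, and suppose that $U$ has a $w$-decomposition. If an interval of
  length~$L_w$ is free for~$U$, then no subset of~$U$ spans it.
\end{itemize}
The statement $(S_0)$ holds, since only the empty set has a $0$-decomposition.
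\emph{In the next two lemmas we assume $(S_{w-1})$ for some $w\geq1$, and we set
$\ell:=L_{w-1}$.}

\begin{lem}\label{l:bag}
Let $K\in\{K_w,\infty\}$, let $U$ be rigid for $f:\fA\to\fB_K$, and fix a
$w$-decomposition of~$U$. Let $I$ be an arc of length~$\ell$ that is free
for~$U$, and let $W$ be a component of $\{\,u\in U\mid\pos_f(u)\in I\,\}$. If
$W$ spans~$I$, then $W$ contains a bag with $w$ elements.
\end{lem}
\begin{proof}
Otherwise, intersecting the bags with~$W$ gives a $(w-1)$-decomposition of~$W$.
The set~$W$ is rigid. The arc~$I$ is free for~$W$: a neighbour of~$W$ in~$U$ has
its position outside~$I$ because $W$ is a component, and any other active
neighbour does because $I$ is free for~$U$. For $K=\infty$ this contradicts
$(S_{w-1})$.

For $K=K_w$, pass to $\fA\enc W$. All non-isolated active elements now have
positions in an arc of length $\ell+2q\leq K-q$. By Lemma~\ref{l:lift}(a), $f$
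lifts to a homomorphism $g:\fA\enc W\to\fB$ under which $W$ spans an interval of
length~$\ell$ that is free for~$W$. Moreover, $W$ is rigid for~$g$, since a
homomorphism violating this could be composed with~$\pi$. Again we contradict
$(S_{w-1})$.
\end{proof}

The next lemma is the key step. It says that a rigid set whose active neighbours
lie close together, in the first bag, cannot wind around the cycle.

\begin{lem}\label{l:unwind}
Let $K=K_w$, and let $E$ be rigid for $f:\fA\to\fB_K$. Let $\gamma$ be a set of
active elements that is disjoint from~$E$ and contains all active neighbours
of~$E$. Suppose that $E\cup\gamma$ has a $w$-decomposition whose first bag
is~$\gamma$. Then every height function on~$\gamma$ with values in an interval
of length~$\ell$ extends to a height function on $E\cup\gamma$.
\end{lem}
\begin{proof}
Call a bag an \emph{anchor} if it is the first bag, or if it has $w$ elements
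whose positions lie in an arc of length~$\ell$. A \emph{segment} is the union of
the bags from one anchor to the next, both included, or from the last anchor to
the end.

Fix a segment~$S$. Choose arcs of length~$\ell$ that contain the positions
of~$\gamma$ and of each of the at most two anchors bounding~$S$. Each of these
three arcs meets $2\ell-1$ of the $K\geq6\ell$ arcs of length~$\ell$. So there
is an arc~$I$ of length~$\ell$ that is disjoint from all three. In particular,
$I$ is free for~$E$.

We claim that no subset of~$S$ spans~$I$. Such a subset would lie in a
component~$W$ of $\{\,u\in E\mid\pos_f(u)\in I\,\}$. The set~$W$ is connected,
meets~$S$, and is disjoint from the anchors bounding~$S$. Hence it occurs only
in bags strictly between these anchors, or strictly after the last anchor if $S$
is the last segment. By Lemma~\ref{l:bag}, applied to the decomposition induced
on~$E$, the set~$W$ contains a bag with $w$ elements. As no bag has more than
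$w$ elements, this is a bag of the original decomposition. It is therefore an
anchor, contrary to the definition of a segment.

Now we define a height function on~$S$. Represent $I$ by $[c+1,c+\ell]$.
Elements of~$S$ with positions outside~$I$ receive their heights in
$[c+\ell+1,c+K]$. Let $W$ be a component of the set of remaining elements
of~$S$. If $W$ has a position in the first margin of~$I$, its elements receive
their heights in $[c+K+1,c+K+\ell]$. Otherwise they receive them in
$[c+1,c+\ell]$. An edge of~$S$ can leave $W$ only from a margin, towards the
corresponding side of~$I$, and by the claim $W$ has positions in at most one
margin. So we have obtained a height function. On each anchor bounding~$S$, its
values lie in an interval of length~$\ell$.

Two height functions on an anchor, each with values in an interval of
length~$\ell$, differ by a constant multiple of~$K$, because $2\ell\leq K$. We
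can therefore add a multiple of~$K$ to the function on the first segment so that
it extends the given function on~$\gamma$, and then adjust each later segment in
turn to agree with its predecessor on their common anchor. A segment meets the
earlier segments only in that anchor, and each adjacent pair lies in some
segment. Hence the adjusted functions combine to a height function on
$E\cup\gamma$.
\end{proof}

\section{From cyclic cuts to cuts}\label{s:induction}

\begin{prop}\label{p:step}
If $(S_{w-1})$ holds and there is a cut modulo~$K_w$, then $(S_w)$ holds.
\end{prop}
\begin{proof}
Set $\ell:=L_{w-1}$ and $K:=K_w$. Let $U$ be rigid for $g:\fA\to\fB$, fix a
$w$-decomposition of~$U$, and let $J$ be an interval of length~$L_w$ that is
free for~$U$. Suppose, for a contradiction, that a subset of~$U$ spans~$J$.
Divide $J$ into consecutive intervals
\[
  I_0,\quad I_1,\quad Z,\quad I_2,\quad I_3,
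\]
where each $I_j$ has length~$\ell$ and $Z$ has length $M(K)+p>q$. By
Lemma~\ref{l:finite} there is a cut~$h$ modulo~$K$ with window~$Z$. Let
$J':=I_1\cup Z\cup I_2$.

\smallskip
\emph{Step 1: two bags.}
By~$(*)$ there is a path in~$U$ that spans~$J'$, and it has subpaths spanning
$I_1$ and~$I_2$. For $j=1,2$, let $W_j$ be the component of
$\{\,u\in U\mid\pos_g(u)\in I_j\,\}$ that contains the corresponding subpath. By
Lemma~\ref{l:bag}, $W_j$ contains a bag~$\gamma_j$ with $w$ elements. Let $Y$ be
the union of $W_1$, $W_2$ and the path. It is connected, its positions lie
in~$J'$, and it meets every bag between $\gamma_1$ and~$\gamma_2$.

Let $V$ be the set of elements that occur in a bag between $\gamma_1$
and~$\gamma_2$ but not in $\gamma_1\cup\gamma_2$. These elements occur only
strictly between the two bags, so every neighbour of~$V$ in~$U$ belongs to
$\gamma_1\cup\gamma_2$. Take a shortest path in~$Y$ from $\gamma_1$
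to~$\gamma_2$. It has inner vertices, since $|Z|>q$. They form a connected set
that avoids the two disjoint bags and is adjacent to both, so they lie in~$V$.
Let $D$ be the component of~$V$ that contains them.

\smallskip
\emph{Step 2: all active neighbours of~$D$ lie in $\gamma_1\cup\gamma_2$.}
The set~$D$ has a position in~$J'$. Suppose that it also has a position in or
below the first margin of~$J$. By~$(*)$, a path in~$D$ spans~$I_0$. Let $W$ be
the component of $\{\,u\in U\mid\pos_g(u)\in I_0\,\}$ that contains this path.
It avoids $\gamma_1\cup\gamma_2$, so $W\subseteq V$. By Lemma~\ref{l:bag}, $W$
contains a non-empty bag. This bag lies between $\gamma_1$ and~$\gamma_2$ and
therefore meets~$Y$. But $Y$ has no position in~$I_0$, a contradiction.

By the same argument with~$I_3$, the set~$D$ has no position in or above the
last margin of~$J$. Hence all active neighbours of~$D$ have positions in~$J$.
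Since $J$ is free for~$U$, they belong to~$U$, and thus to
$\gamma_1\cup\gamma_2$.

\smallskip
\emph{Step 3: cutting~$D$.}
Let $f_0$ be $hg$ on~$D$ and $\pi g$ elsewhere. By Step~2, the maps $hg$ and
$\pi g$ agree on all neighbours of~$D$. Hence $f_0:\fA\enc D\to\fB_K$ is a
homomorphism. Let $D_0$ be the set of elements of~$D$ that are active for~$f_0$.
The map~$g$ sends $\gamma_1$ to the left of~$Z$ and $\gamma_2$ to its right.
Since $h$ is a cut modulo~$K$, no component of~$D_0$ is adjacent to both
$\gamma_1$ and~$\gamma_2$. In particular, $D_0\neq D$.

By minimisation we obtain a homomorphism $f:\fA\enc D\to\fB_K$ that agrees
with~$f_0$ outside~$D_0$ and whose active elements in~$D$ form a rigid set
$D_1\subseteq D_0$.

\smallskip
\emph{Step 4: lifting.}
Let $E$ be a component of~$D_1$. It is rigid for~$f$, and for some
$j\in\{1,2\}$ all its active neighbours lie in~$\gamma_j$. List the bags from
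$\gamma_j$ to $\gamma_{3-j}$ and intersect them with $E\cup\gamma_j$. This is a
$w$-decomposition of $E\cup\gamma_j$ with first bag~$\gamma_j$. On~$\gamma_j$,
the map $\pos_g$ is a height function for~$f$ with values in~$I_j$. By
Lemma~\ref{l:unwind} it extends to $E\cup\gamma_j$.

These extensions, together with $\pos_g$ outside~$D$, form a height function on
all active elements of~$f$. Lemma~\ref{l:lift}(a) yields a homomorphism
$g':\fA\enc D\to\fB$ with $\pi g'=f$ that agrees with~$g$ outside~$D$. It is
therefore a homomorphism on~$\fA$. The elements of $D\setminus D_0$ are not
active for~$g'$. This contradicts the rigidity of~$U$.
\end{proof}

\begin{thm}\label{t:char}
The following statements are equivalent.
\begin{enumerate}
\item The rule~$\varrho$ is uniformly bounded.
\item There is a cut modulo~$K_q$.
\item There is a cut whose window has length~$L_q$.
\item There is an $n$ such that $R^{n+p}=R^n$ in all structures.
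\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Compose the cut from Proposition~\ref{p:cuts}(a) with~$\pi$.

$(2)\Rightarrow(3)$. For $1\leq w\leq q$, composing with the projection
$\fB_{K_q}\to\fB_{K_w}$ gives a cut modulo~$K_w$. So $(S_q)$ holds, by
Proposition~\ref{p:step} and induction. Let $J$ be an interval of length~$L_q$,
and let $U_0$ be the set of transient elements~$u$ with $\pos(u)\in J$. By
minimisation there is an endomorphism~$g$ of~$\fB$ that is the identity
outside~$U_0$ and whose active elements in~$U_0$ form a rigid set~$U$. The sets
$B_i\cap U$ give a $q$-decomposition of~$U$. Every active element outside~$U$
has its position outside~$J$, so $J$ is free for~$U$. By~$(*)$, a path of active
elements from the left of~$J$ to its right would have a subpath spanning~$J$.
This subpath would lie in~$U$, contrary to~$(S_q)$. Hence $g$ is a cut.

$(3)\Rightarrow(4)$ is Proposition~\ref{p:cuts}(b), and $(4)\Rightarrow(1)$
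follows from~\eqref{e:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Compute $K_q$ and decide statement~(2) of Theorem~\ref{t:char} by
Lemma~\ref{l:finite}.
\end{proof}

\begin{cor}
Given a conjunctive query $\psi(\bar y,\bar x)$ with $|\bar y|=|\bar x|$, one
can decide whether its reflexive transitive closure is first-order definable.
The answer is the same over all structures and over finite structures.
\end{cor}
\begin{proof}
After equalities are eliminated by identifying variables, $\psi$ defines the
relation~$R^1$ of a linear rule. The closure is the least fixed point of
$\bar y=\bar x\lor\exists\bar z\,(Y\bar y\bar z\land\psi(\bar z,\bar x))$, and
this formula is bounded exactly when \eqref{e:bounded} holds for some~$N$.
Boundedness is equivalent to first-order definability of the fixed point, over
all structures by~\cite{BM78} and, for \textsc{Datalog}, over finite structures
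by~\cite{AG94}.
\end{proof}

\section*{Part II. Limits of decidability}

The proof in Part~I uses two properties of a single linear rule. The only way to
shorten a derivation is by the rule itself, and the unfolding of the rule is
periodic. We now show that undecidability results when either property is lost.
A second, non-recursive rule destroys the first property. Several recursive
rules destroy the second, and then arity two suffices.

\section{A second rule}\label{s:second}

\begin{thm}\label{t:second}
Uniform boundedness is undecidable for programs that consist of one linear
recursive rule and one non-recursive rule.
\end{thm}

The corresponding statement for ordinary boundedness is in~\cite{Mar99}. The
idea of storing all transitions of a machine in one rule comes
from~\cite{HKMV95}.

A \emph{pebble machine} has four pebbles $0,1,2,3$ on~$\Z$ and a finite directed
graph of \emph{instructions}, including distinct instructions $\mathsf{start}$
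and $\mathsf{halt}$. An instruction first requires certain pairs of pebbles to
coincide. It then moves each pebble by a prescribed amount in $\{-1,0,1\}$ and
passes control to any one of its successors. The machine \emph{accepts} if, from
some placement of the pebbles, there is a run from $\mathsf{start}$ to
$\mathsf{halt}$.

Acceptance is undecidable, because pebble machines simulate two-counter
machines~\cite{Min67}. The instruction $\mathsf{start}$ requires all pebbles to
coincide. Counter $j\in\{1,2\}$ is the distance from pebble~$0$ to pebble~$j$,
so a test for zero is a coincidence test. To verify that counter~$j$ is
positive, pebble~$3$ leaves pebble~$0$, takes at least one step to the right,
stops on pebble~$j$, and then returns to pebble~$0$.

\begin{proof}[Proof of Theorem~\ref{t:second}]
Given a pebble machine, let $\bar c$ list one variable~$c_e$ for each
instruction~$e$ and one more variable~$r$. The two rules are
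\begin{align*}
  X(\bar c,x,c_{\mathsf{halt}},y_0,\dots,y_3)&\leftarrow{}\\
  X(\bar c,x,s,y_0,\dots,y_3)&\leftarrow X(\bar c,x',s',y'_0,\dots,y'_3),\ \beta .
\end{align*}
We call $x$ the tape component, $s$ the control, and the $y_j$ the pebbles. The
body~$\beta$ consists of the following atoms, with symbols $M_j$ for all
$j\leq3$ and $T_{ij}$ for all $i<j\leq3$.
\begin{enumerate}
\item $E(x,x')$.
\item $N(s,s')$, $M_j(s,y_j,y_j')$, $T_{ij}(s,y_i,z_{ij})$ and
  $T_{ij}(s,y_j,z_{ij})$.
\item $N(s,r)$ and $M_j(s,y_j,r)$.
\item $N(r,r)$, $N(r,c_{\mathsf{start}})$, $M_j(r,r,r)$, $M_j(r,r,x)$ and
  $T_{ij}(r,r,r)$.
\item For each instruction~$e$:
  \begin{itemize}
  \item[--] $N(c_e,r)$, $M_j(c_e,x,r)$, and $N(c_e,c_{e'})$ for each
    successor~$e'$ of~$e$;
  \item[--] $M_j(c_e,x,x')$, $M_j(c_e,x,x)$ or $M_j(c_e,x',x)$, according as $e$
    moves pebble~$j$ by $1$, $0$ or~$-1$;
  \item[--] $T_{ij}(c_e,x,x)$ if $e$ requires pebbles $i$ and~$j$ to coincide,
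    and $T_{ij}(c_e,x,r)$ if it does not.
  \end{itemize}
\end{enumerate}
Let $\fE_n$ be the structure obtained by unfolding the recursive rule $n$ times.
Write $\bar t_0,\dots,\bar t_n$ for the successive argument tuples, beginning
with the head, and $x_i$ and $s_i$ for the tape component and the control
of~$\bar t_i$.

Suppose that the machine has an accepting run through the instructions
$e_1,\dots,e_m$. Choose $n>m$ so large that, after a translation, all pebble
positions of the run lie in $[0,n-1]$. We describe a derivation of~$\bar t_0$
in~$\fE_n$ backwards. After $i$ backward steps the tape component is~$x_i$, so
the atoms (1), (4) and~(5) always hold. The first step sets the control and all
pebbles to~$r$, and uses the elements $z_{ij}$ of the first copy. It is
justified by the atoms (2) and~(3) of that copy. The second step, justified
by~(4), sets the control to $c_{\mathsf{start}}$ and puts each pebble on the
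element~$x_k$ that corresponds to its initial position~$k$. The remaining steps
follow the run and are justified by~(5). After $m+1$ steps the control is
$c_{\mathsf{halt}}$ and the non-recursive rule applies.

In any structure, a derivation that ends with $n$ recursive steps defines a
homomorphism from~$\fE_n$ that maps $\bar t_0$ to the derived tuple. That tuple
therefore has a derivation of length $m+2$. So the program is uniformly bounded.

Conversely, suppose that the program is uniformly bounded. Interpret $X_0$
in~$\fE_n$ by $\{\bar t_n\}$. For large~$n$, the tuple $\bar t_0$ has a
derivation of length less than~$n$. Read it backwards. By~(1), the tape
component after $i$ steps is~$x_i$, so $\bar t_n$ is not reached. Hence the
control follows a walk along~$N$ from $s_0$ to $c_{\mathsf{halt}}$. This walk
passes through~$r$. After its last visit to~$r$ it has the form
$c_{e_1},\dots,c_{e_m}$, where $e_1,\dots,e_m$ is a walk from $\mathsf{start}$
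to $\mathsf{halt}$ in the instruction graph.

For $k<m$, the atoms~$M_j$ force all pebbles to lie on the tape when the control
is~$c_{e_k}$. The atoms $T_{ij}$ enforce the coincidences required by~$e_k$.
Each pebble then makes the prescribed move or goes to~$r$, and the latter is
possible only for $k=m-1$. This gives an accepting run.
\end{proof}

\section{Unavoidable linear languages}

Two arguments can hold two counters if there is an origin to count from. For
ordinary boundedness, a non-recursive rule can supply the origin. For uniform
boundedness, a long derivation may start from an arbitrary tuple and never meet
one. We therefore need an undecidable problem about words in which no position
is distinguished.

A language $F\subseteq\Sigma^+$ is \emph{unavoidable} if every infinite word
over~$\Sigma$ has a factor in~$F$. By K\H onig's lemma this holds if, and only
if, every sufficiently long finite word has such a factor. By a \emph{linear
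grammar} we mean a context-free grammar with productions of the forms $A\to uBv$
and $A\to u$, where $u\in\Sigma^+$ and $v\in\Sigma^*$.

\begin{thm}\label{t:unavoidable}
It is undecidable whether a linear grammar generates an unavoidable language.
\end{thm}

We start from the tiling problem for the binary tessellation of the hyperbolic
plane. We state it for one quadrant. By compactness this makes no difference,
since every finite part of the tessellation has a copy in the quadrant.

\begin{thm}[Kari~\cite{Kar08}]\label{t:kari}
Given a finite set~$T_0$ and relations $H_0,V_0,V_1\subseteq T_0\times T_0$, it
is undecidable whether there is a map $\tau:\N\times\N\to T_0$ such that, for
all $k,i\in\N$ and $j\in\{0,1\}$,
\[
  (\tau(k,i),\tau(k,i+1))\in H_0\qquad\text{and}\qquad
  (\tau(k,2i+j),\tau(k+1,i))\in V_j .
\]
\end{thm}

It is convenient to work in base eight. An \emph{octal system} consists of a
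finite set~$T$ of tiles, a map $e:T\to\{0,\dots,7\}$, and relations
$H,V\subseteq T\times T$ such that $(t,t')\in H$ implies
$e(t')\equiv e(t)+1$. Here and in the rest of this section, congruences are
modulo~$8$. A \emph{tiling} is a map $\theta:\N\times\N\to T$ such that, for all
$k$ and~$i$,
\begin{itemize}
\item $e(\theta(k,i))\equiv i$ and $(\theta(k,i),\theta(k,i+1))\in H$;
\item $(\theta(k,i),\theta(k+1,\lfloor i/8\rfloor))\in V$ if $i\not\equiv0$.
\end{itemize}

\begin{lem}\label{l:octal}
It is undecidable whether an octal system has a tiling.
\end{lem}
\begin{proof}
Partition the cells in Theorem~\ref{t:kari} into patches of seven. Patch $(k,i)$
consists of the cell $(3k+2,i)$, its two children in row $3k+1$, and its four
grandchildren in row~$3k$. Call patch $(k+1,\lfloor i/8\rfloor)$ its parent.
Each constraint concerns one patch, two consecutive patches, or a patch and its
parent. In the last case its form depends only on $i$ modulo~$8$.

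Let a tile be a triple $(a,b,e)$, where $a$ and $b$ are valid colourings of a
patch and $a$ fits as child number~$e$ of~$b$. Let $H$ relate $(a,b,e)$ to
$(a',b',e')$ if $a'$ may follow~$a$, $e'\equiv e+1$, and $b'=b$ unless $e'=0$.
Let $V$ relate them if $b=a'$. Every solution~$\tau$ gives a tiling. Conversely,
in a tiling the second component of $\theta(k,i)$ is the first component of
$\theta(k+1,\lfloor i/8\rfloor)$. For $i\not\equiv0$ this holds by~$V$, and for
$i\equiv0$ it follows by~$H$ from the case $i+1$. So the first components give a
solution~$\tau$.
\end{proof}

We interleave the rows of a tiling in one word, in the manner of a Toeplitz
sequence~\cite{JK69}. The hierarchy is enforced level by level, as in Robinson's
tilings~\cite{Rob71}. The word has mirror symmetries like those of the
paperfolding sequence, and these allow a linear grammar to skip the lower
levels.

Fix an octal system and let $\Sigma:=\{1,\dots,7\}\times T$. A letter~$a$ has a
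\emph{digit} $d(a)$ and a tile $t(a)$. Two letters \emph{match} if the sum of
their digits is~$8$. Let $x=x(1)x(2)\cdots$ be an infinite word and let
$\lambda\in\{1,3\}$. The \emph{$\lambda$-view} of~$x$ at~$n$ is the triple
\[
  \bigl(x(n-\lambda j),\ x(n),\ x(n+\lambda j)\bigr),
\]
where $j\geq1$ is least such that $n-\lambda j\geq1$ and the two outer letters
do not match. If there is no such~$j$, there is no view. We call $x$
\emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A0)] For every factor $a_1a_2a_3a_4$ there is an~$r$ such that
  $d(a_j)\equiv r+j$ whenever $r+j\not\equiv0$.
\item[(A1)] If $(a,b,c)$ is a $1$-view and $d(b)\in\{2,3,5,6\}$, then
  $t(a)=t(b)=t(c)$.
\item[(A2)] If $(a,b,c)$ is a $3$-view and $d(b)=1$, then $(t(a),t(b))\in H$.
\item[(A3)] If $(a,b,c)$ is a $\lambda$-view with $d(b)=\lambda$,
  $d(c)=2\lambda$ and $e(t(b))\neq0$, then $d(a)=e(t(b))$ and
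  $(t(b),t(a))\in V$.
\end{itemize}

\begin{lem}\label{l:grammar}
One can construct a linear grammar for a language~$F$ such that an infinite word
is admissible if, and only if, it has no factor in~$F$.
\end{lem}
\begin{proof}
Use a start symbol~$S$ and non-terminals $A_{\lambda,b}$ for $b\in\Sigma$, with
the productions $A_{\lambda,b}\to b$. For all $u,v\in\Sigma^{\lambda-1}$, add
$A_{\lambda,b}\to auA_{\lambda,b}vc$ if $a$ and $c$ match. Add
$S\to auA_{\lambda,b}vc$ if they do not match and $(a,b,c)$ is excluded as a
$\lambda$-view by (A1)--(A3). Finally, add $S\to u$ for each word~$u$ of
length~$4$ that violates~(A0).
\end{proof}

Each $n\geq1$ is uniquely of the form $8^k(8i+d)$ with $1\leq d\leq7$. We call
$k$ the \emph{level} and $d$ the \emph{digit} of~$n$. A word~$x$ is
\emph{$k$-correct} if $d(x(n))$ is the digit of~$n$ for all $n$ of level at
most~$k$. Define the word~$x_k$ by $x_k(m):=x(8^km)$. If $x$ is $k$-correct,
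then $d(x_k(m))\equiv m$ for all $m\not\equiv0$.

\begin{lem}\label{l:views}
Let $x$ be $k$-correct and $m\not\equiv0$. Then $x$ has a $\lambda$-view at
$8^km$ if, and only if, $x_k$ has one at~$m$, and the two views are equal. If
moreover $m>\lambda$ and $m\not\equiv4,\pm\lambda$, then this view exists and
equals $(x_k(m-\lambda),x_k(m),x_k(m+\lambda))$.
\end{lem}
\begin{proof}
Let $j$ have level $l<k$ and digit~$d$, with $\lambda j<8^km$. Since $\lambda$
is odd, the numbers $8^km\pm\lambda j$ have level~$l$, and their digits are
congruent to $\pm\lambda d$. So the letters at these positions match. Only
multiples~$j$ of~$8^k$ remain, which proves the first claim. Under the
additional assumptions, the digits of $x_k(m\pm\lambda)$ have a sum congruent to
$2m\not\equiv0$.
\end{proof}

\begin{prop}\label{p:admissible}
There is an admissible word if, and only if, the octal system has a tiling.
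\end{prop}
\begin{proof}
$(\Leftarrow)$ Given a tiling~$\theta$, set $x(8^k(8i+d)):=(d,\theta(k,i))$.
This word is $k$-correct for all~$k$ and satisfies~(A0). By Lemma~\ref{l:views}
it suffices to consider the views of~$x_k$ at $m=8i+d$.

For $d\in\{2,3,5,6\}$, all three letters of the $1$-view carry the tile
$\theta(k,i)$. This gives~(A1). For $d=1$, there is no $3$-view if $i=0$, and
otherwise its first letter carries $\theta(k,i-1)$. This gives~(A2).

For~(A3), let $d=\lambda$ and $i\not\equiv0$. The first letters compared are
$x_k(8i)$ and $x_k(8i+2\lambda)$. The letter $x_k(8i)=x_{k+1}(i)$ has a digit
congruent to~$i$ and the tile $\theta(k+1,\lfloor i/8\rfloor)$. So if these two
letters do not match, the conclusion of~(A3) holds. If they match, the next two
letters have digits congruent to $-\lambda$ and $3\lambda$. These do not match,
and $3\lambda\not\equiv2\lambda$, so the hypothesis of~(A3) fails.

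$(\Rightarrow)$ Suffixes of admissible words are admissible, by
Lemma~\ref{l:grammar}. Two consecutive factors of length~$4$ share three
letters, and (A0) exempts at most one letter in each factor. Hence the residue
$r$ in~(A0) increases by one from each factor to the next. It follows that every
admissible word has a $0$-correct suffix.

Let $x$ be admissible and $k$-correct, and let $l\leq k$. By Lemma~\ref{l:views}
and~(A1), the seven letters $x_l(8i+1),\dots,x_l(8i+7)$ carry the same tile,
which we call $\theta(l,i)$. By~(A2), $(\theta(l,i),\theta(l,i+1))\in H$. Hence
$e(\theta(l,i))\equiv i+r_l$ for a constant~$r_l$. Call level~$l$ \emph{aligned}
if $r_l\equiv0$.

Suppose that level~$l$ is aligned, let $i\not\equiv0$, and set
$a:=x_l(8i)=x_{l+1}(i)$. The letter~$a$ cannot match both a letter with
digit~$2$ and one with digit~$6$. So, for some $\lambda\in\{1,3\}$, the
$\lambda$-view of~$x_l$ at $8i+\lambda$ is
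$(a,x_l(8i+\lambda),x_l(8i+2\lambda))$. Now (A3) gives
\begin{equation}\label{e:parent}
  d(x_{l+1}(i))\equiv i\qquad\text{and}\qquad
  \bigl(\theta(l,i),\,t(x_{l+1}(i))\bigr)\in V .
\end{equation}
In particular, if level~$k$ is aligned, then $x$ is $(k+1)$-correct.

Deleting the first $8^{k+1}s$ letters of~$x$ preserves $k$-correctness and
adds $8^{k-l}s$ to~$r_l$. A suitable~$s$ thus aligns level~$k$ without changing
the alignment of lower levels. By induction, for every~$k$ there is an
admissible word that is $(k+1)$-correct and whose levels $0,\dots,k$ are
aligned. By~\eqref{e:parent}, its map~$\theta$ satisfies all conditions on a
tiling that concern the rows $0,\dots,k$. A tiling exists by compactness.
\end{proof}

Theorem~\ref{t:unavoidable} follows from Lemmas \ref{l:octal}
and~\ref{l:grammar} and Proposition~\ref{p:admissible}.

\section{Binary programs}\label{s:binary}

\begin{thm}\label{t:binary}
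Uniform boundedness is undecidable for linear programs with a single binary
predicate.
\end{thm}
\begin{proof}
We translate a grammar into rules and add rules that derive all pairs as soon as
a forbidden factor is found. The latter device, known as flooding, goes back
to~\cite{GMSV93}.

Consider a linear grammar with start symbol~$S$ that generates
$F\subseteq\Sigma^+$. Add a new non-terminal~$Z$ with productions $Z\to aZ$ and
$Z\to a$ for all $a\in\Sigma$. Number the non-terminals $1,\dots,m$. To manage
with one predicate, we record the current non-terminal by a place in a block of
markers. Let $\Gamma:=\Sigma\cup\{\#_0,\dots,\#_m\}$, and set
\[
  \#:=\#_0\cdots\#_m,\qquad
  \pre_A:=\#_0\cdots\#_{A-1},\qquad
  \suf_A:=\#_A\cdots\#_m .
\]
For $u=a_1\cdots a_n\in\Sigma^*$ let $\enc u:=a_1\#\cdots a_n\#$. A word
in~$\Gamma^2$ is \emph{bad} if it is not a factor of any~$\enc u$.

The vocabulary has a binary symbol~$E_c$ for each $c\in\Gamma$. For
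$u\in\Gamma^*$, let $[u](x,y)$ be the conjunction of atoms that describes a walk
with label~$u$ from $x$ to~$y$, using fresh inner variables. For empty~$u$ we
identify $x$ and~$y$. The program has the \emph{grammar rules}
\begin{align*}
  Xxy&\leftarrow[\suf_A\enc u\,a\,\pre_B](x,x'),\ Xx'y',\ [\enc v](y',y)
     &&\text{for }A\to uaBv\text{ with }a\in\Sigma,\\
  Xxy&\leftarrow[\suf_A\enc u](x,y)
     &&\text{for }A\to u,
\intertext{and the \emph{flooding rules}}
  Xxy&\leftarrow Xx'y',\ E_{\#_S}x'z,\\
  Xxy&\leftarrow[u](x',y')
     &&\text{for bad }u.
\end{align*}

Suppose that $F$ is unavoidable. A word over~$\Gamma$ without bad factors is a
factor of some~$\enc u$. Hence there is an~$n$ such that every word
in~$\Gamma^n$ has a bad factor or a factor $\suf_S\enc u$ with $u\in F$.

Consider a structure that has a labelled walk of length~$n$. If its label has a
bad factor, the second flooding rule applies. Otherwise the grammar rules
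derive, in at most $n$ steps, the pair of ends of a walk labelled
$\suf_S\enc u$, and the first flooding rule applies. So every pair has a
derivation of length at most $n+1$.

Now consider a structure with no such walk. A shortest derivation can use a
flooding rule only in its last step, because that rule could produce the final
pair at once. Consecutive applications of recursive grammar rules move the first
component backwards along a walk, by at least one edge each. There are therefore
fewer than~$n$ of them, and the derivation has length at most $n+1$. Thus the
program is uniformly bounded.

Suppose instead that an infinite word has no factor in~$F$, and let $u_n$ be its
prefix of length~$n$. Consider the path labelled $\#\enc{u_n}$, with $X_0$
empty. We claim that every derivable pair delimits a factor $\suf_A\enc u$, for
some non-terminal~$A$ that generates~$u$. The grammar rules preserve this
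property, since a vertex preceded by $\pre_B$ is followed by~$\#_B$. The
flooding rules never apply, since there is no bad factor and $u_n$ has no factor
in~$F$. This proves the claim.

The pair delimiting $\suf_Z\enc{u_n}$ is derivable. Each grammar rule adds a
bounded number of letters, so the length of a shortest derivation of this pair
tends to infinity with~$n$. Hence the program is not uniformly bounded. The
theorem now follows from Theorem~\ref{t:unavoidable}.
\end{proof}

Uniform boundedness is decidable for monadic programs~\cite{CGKV88}. Together
with Theorems \ref{t:main}, \ref{t:second} and~\ref{t:binary}, this determines
the thresholds for the arity and for the number of linear rules.

\begin{cor}
Let $k\geq1$.

\textup{(a)} Uniform boundedness is decidable for programs of arity at most~$k$
if, and only if, $k=1$. The same holds for linear programs.

\textup{(b)} Uniform boundedness is decidable for linear programs with at most
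$k$ rules if, and only if, $k=1$.\qed
\end{cor}

\section*{Part III. Complexity results}

\section{Complexity}\label{s:complexity}

We return to a single linear rule and to the notation of Part~I.

\begin{thm}
\textup{(a)} A uniformly bounded linear rule with $q\geq2$ variables reaches its
fixed point within $2^{2^{O(q\log q)}}$ steps.

\textup{(b)} Uniform boundedness of a single linear rule can be decided in
exponential space.
\end{thm}
\begin{proof}
(a) We have $K_w\leq p+12L_{w-1}$, and hence $L_w\leq(qpL_{w-1})^{O(q)}$. Since
$p=q!$, both $\log L_q$ and $\log K_q$ are at most $q^{O(q)}$. Now apply
Theorem~\ref{t:char} and Proposition~\ref{p:cuts}(b).

(b) Let $K:=K_q$. An element of~$\fB_K$ can be named by a variable and a residue
modulo~$K$. Whether two names denote the same element is a connectivity question
in a graph with $qK$ vertices. So the states in the proof of
Lemma~\ref{l:finite} can be stored, and the successor relation tested, in space
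polynomial in $|\varrho|+\log K$. By Savitch's theorem, reachability between
states can be decided within a bound of the same form.
\end{proof}

For arity two the problem is in NP~\cite{Var88}. For unrestricted arity we have
the following lower bound.

\begin{prop}
Uniform boundedness of a single linear rule is \textsc{Pspace}-hard.
\end{prop}
\begin{proof}
A map $\delta:\Gamma^3\to\Gamma$ acts on words $s\in\Gamma^n$ by replacing each
$s_j$ with $\delta(s_{j-1},s_j,s_{j+1})$, where indices are taken modulo~$n$. By
the usual encoding of space-bounded Turing machines, it is \textsc{Pspace}-hard
to decide, given $\delta$ and $u,v\in\Gamma^n$, whether $v$ is reached from~$u$
in one or more steps. We abbreviate $s_{j-1},s_j,s_{j+1}$ by $s[j]$.

Let $\bar c$ list the letters of~$\Gamma$ and three \emph{modes} $\mathsf{in}$,
$\mathsf{run}$, $\mathsf{out}$, all regarded as variables. Consider the rule
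\[
  X(\bar c,m',s'_1,\dots,s'_n)\leftarrow X(\bar c,m,s_1,\dots,s_n),\ \beta .
\]
For each~$j$, the body~$\beta$ contains the atoms
\[
  P_j(m,m',s[j],s'_j),\qquad
  P_j(m,\mathsf{in},s[j],u_j),\qquad
  P_j(\mathsf{out},m',v[j],s'_j).
\]
It also contains $P_j(\mu,\mu',\bar a,b)$ for all modes $\mu,\mu'$ and all
$\bar a\in\Gamma^3$ and $b\in\Gamma$ that satisfy one of the following
conditions:
\begin{itemize}
\item $\mu=\mathsf{out}$ and $\bar a=v[j]$;
\item $\mu\neq\mathsf{out}$, $\mu'=\mathsf{in}$ and $b=u_j$;
\item $\mu\neq\mathsf{out}$, $\mu'\neq\mathsf{in}$ and $b=\delta(\bar a)$.
\end{itemize}

Suppose that $v$ is reached from~$u$ in $t\geq1$ steps. Then every non-empty
chain can be replaced by one of length $t+2$. The new chain goes from the first
tuple to $(\bar c,\mathsf{in},u)$, follows~$\delta$ in mode $\mathsf{run}$,
arrives at $(\bar c,\mathsf{out},v)$, and goes from there to the last tuple.

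Conversely, suppose that the rule is uniformly bounded. For large~$k$ there is a
chain in~$\fB$ of length less than~$k$ from $\iota_1(\bar y)$ to
$\iota_k(\bar x)$. As long as its component~$m$ is transient, it advances by
exactly one copy per step. So this component must become persistent, and the
first tuple at which it does is $(\bar c,\mathsf{in},u)$. From modes
$\mathsf{in}$ and $\mathsf{run}$, each step either returns to this tuple or
applies~$\delta$. The component must become transient again, which is possible
only from mode $\mathsf{out}$. Every step from that mode requires the current
word to be~$v$. The first such step shows that $v$ is reached from~$u$.
\end{proof}

We do not know where between \textsc{Pspace} and \textsc{Expspace} the problem
lies. Our results also do not decide uniform boundedness for a single non-linear
rule with a binary predicate.

\end{document}
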